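\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}
\allowdisplaybreaks
\newcommand{\bm}{\boldsymbol}
\def\E{\mathbb{E}}\def\Pr{\mathbb{P}}\def\bR{\mathbb{R}}
\def\var{\mathrm{Var}}\def\cov{\mathrm{cov}}\def\tr{\mathrm{tr}}
\def\sd{\mathrm{sd}}\def\op{\mathrm{op}}\def\ii{\mathrm{i}}\def\one{\mathbf{1}}
\def\bms{{\bm\Sigma}}\def\X{{\bm x}}\def\Y{{\bm y}}\def\Z{{\bm Z}}
\def\A{{\bm A}}\def\B{{\bm B}}\def\K{{\bm K}}
\def\mC{{\mathcal C}}\def\mG{{\mathcal G}}\def\mK{{\mathcal K}}
\def\done{\hfill$\blacksquare$}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}

\title{Necessary and Sufficient Conditions for the Joint Limit of Mean and Covariance Changepoint Statistics in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
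\maketitle

\begin{abstract}
A recent test for simultaneous changes in a high-dimensional mean vector and covariance matrix combines two statistics by Fisher's method. Its calibration rests on a bivariate normal limit, known under an eigenvalue condition and cumulant conditions up to order eight. We determine exactly when this limit holds. For i.i.d.\ observations, the limit and its variance formulas are valid if and only if no eigenvalue dominates, the fourth cumulant tensor is negligible, and the squared inner products satisfy a Lindeberg condition. The third-cumulant condition previously imposed to obtain independence is redundant. We also characterize asymptotic independence when the statistics are not normal, and give a necessary and sufficient spectral criterion for the normal limit that assumes only exchangeability. For linear models with stable rank of the order of the sample size, three moments suffice, and the exponent three cannot be lowered.
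\end{abstract}

\section{Introduction}

A structural break in high-dimensional data may move the mean, the covariance or both, so it is natural to monitor them together. Let $\X_1,\ldots,\X_n\in\bR^p$ be independent, with means $\bm\mu_i$ and covariance matrices $\bms_i$. The null hypothesis
\[
\mathbb H_0:\ (\bm\mu_1,\bms_1)=\cdots=(\bm\mu_n,\bms_n)=(\bm\mu,\bms)
\]
is to be tested against a change in this pair at an unknown time.

For two samples, \citet{CQ} and \citet{LC} introduced U-statistics for the mean and the covariance, and \citet{YLXL} proved their asymptotic independence. \citet{WZVS} studied the mean statistic in the changepoint setting under cumulant conditions. \citet{CPWZ} summed both statistics over all splits and proved that the two sums have a standard bivariate normal limit under $\mathbb H_0$, which justifies combining them by Fisher's method. More recently, \citet{Luo} obtained optimal localization rates for simultaneous moment changes, using a different statistic and sub-Gaussian tails.

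\subsection{Limitations of Existing Results}

Let $\kappa_h$ be the order-$h$ cumulant tensor of an observation and $s=\|\bms\|_F$. Theorem~1 of \citet{CPWZ} assumes
\begin{equation}\label{old}
\tr(\bms^4)=o(s^4),\quad \|\kappa_h\|_F=O(s^h)\ (h\le8),\quad \|\kappa_4\|_F=o(s^4)^{1/2},\quad \|\kappa_3\|_F=o(s^3)^{1/2},
\end{equation}
where, to fix the scale precisely, the second condition is read in the homogeneous form $\|\kappa_h\|_F^2=O(s^h)$ and the last two mean $\|\kappa_4\|_F^2=o(s^4)$ and $\|\kappa_3\|_F^2=o(s^3)$. The condition on $\kappa_3$ is introduced there to secure independence. We know of no later weakening of these conditions, and of no converse.

Three questions are left open. First, eight moments are required although the variances involve only four, so even independent $t(5)$ coordinates are excluded. Second, nothing is said about spiked covariance matrices or multivariate $t$ data. Third, it is not known which conditions are needed for normality and which for independence.

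\subsection{Contributions of this Paper}

We answer these questions for the same statistics.
\begin{itemize}
\item \textit{Exact conditions for the joint limit}: Three conditions, involving no moment beyond the fourth, imply the conclusion of \citet[Theorem~1]{CPWZ}. For identically distributed observations they are also necessary (Theorem~\ref{t1}). A dimension-free skewness--kurtosis inequality removes the condition on $\kappa_3$ (Proposition~\ref{p1}).
\item \textit{Independence without normality}: Under mild tail and nondegeneracy conditions, and for arbitrary $\bms$, independence is equivalent to one skewness condition (Theorem~\ref{t2}).
\item \textit{No moment assumption}: For exchangeable observations, the normal limit is equivalent to spectral conditions on two observable matrices (Theorem~\ref{t3}). For linear models we find the critical moment exponent, which is smaller than four (Theorem~\ref{t4}).
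\end{itemize}

Several tools are borrowed. Sufficient conditions for normality of degenerate U-statistics go back to \citet{Hall} and \citet{dJ}. Our independence argument uses a resampling interpolation in the manner of \citet{Cha}, with a contraction criterion like that of \citet{NR} for Wiener chaos. Replacing ranks by independent uniform variables is due to \citet{Haj}. The closest converse we know is that of \citet{BDMM}, for scalar quadratic forms with $\{0,1\}$ coefficients. The separation of heavy rows and the roles of two-stars and four-cycles in our proof parallel theirs.

Section~\ref{s2} treats finite fourth moments and Section~\ref{s3} drops this restriction. Section~\ref{s4} gives examples and Section~\ref{s5} concludes. The proofs are in the Supplementary Material.

\textit{Notations}. Limits are taken as $n\to\infty$. The dimension and the distribution may depend on $n$ in any way. We write $\|\cdot\|_F$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_{\op}$ for the Frobenius norm, its inner product and the operator norm, and $\|\cdot\|_m$ for the $L^m$ norm of a random variable. Further, $\Rightarrow$ is weak convergence, $\sd$ is standard deviation, $P_n^k=n!/(n-k)!$, and $\sum^*$ is a sum over distinct indices. Two tight sequences are \emph{asymptotically independent} if their joint characteristic function minus the product of the marginal ones tends to zero pointwise. Constants $c,C>0$ do not depend on $n$.

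\section{Simultaneous Detection with Finite Fourth Moments}\label{s2}

\subsection{Exact Conditions for Joint Normality}

For a split $\tau$, put $I=\{1,\ldots,\tau\}$, $J=\{\tau+1,\ldots,n\}$ and $H_{ijkl}=\{(\X_i-\X_j)^\top(\X_k-\X_l)\}^2/4$. The two-sample statistics are
\begin{align*}
M_n(\tau)&=\frac{1}{P_\tau^2P_{n-\tau}^2}\sum^*_{i,k\in I}\sum^*_{j,l\in J}(\X_i-\X_j)^\top(\X_k-\X_l),\\
V_n(\tau)&=\frac1{P_\tau^4}\sum^*_{i,j,k,l\in I}H_{ijkl}+\frac1{P_{n-\tau}^4}\sum^*_{i,j,k,l\in J}H_{ijkl}-\frac{2}{P_\tau^2P_{n-\tau}^2}\sum^*_{i,j\in I}\sum^*_{k,l\in J}H_{ijkl},
\end{align*}
and their aggregates are
\[
M_n=\sum_{\tau=2}^{n-2}\frac{\tau(n-\tau)}nM_n(\tau),\qquad V_n=\sum_{\tau=4}^{n-4}\frac{\tau(n-\tau)}nV_n(\tau).
\]
With $c_0=(2\pi^2-18)/3$, the conclusion of \citet[Theorem~1]{CPWZ} consists of
\begin{gather}
\var(M_n)=c_0n^2s^2\{1+o(1)\},\qquad\var(V_n)=2c_0n^2s^4\{1+o(1)\},\label{C1}\\
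\left(\frac{M_n}{\sqrt{c_0}\,ns},\ \frac{V_n}{\sqrt{2c_0}\,ns^2}\right)\Rightarrow N(\bm0,\bm I_2).\label{C2}
\end{gather}
Their test replaces $s^2$ in \eqref{C2} by $\widehat s^{\,2}=(n-3)^{-1}\sum_{i=1}^{n-3}H_{i,i+1,i+2,i+3}$, computes the upper-tail normal p-values $p_M$ and $p_V$, and uses $T_n=-2\log p_M-2\log p_V$.

In this section the observations are independent, have finite fourth moments, and satisfy $\mathbb H_0$ with $\bms\ne\bm0$. Let $\Y_i=\X_i-\bm\mu$ and $w_{ij}=\Y_i^\top\Y_j/s$, and let $\kappa_{h,i}$ be the cumulant tensors of $\Y_i$.

\begin{assumption}\label{a1}
$\tr(\bms^4)=o(s^4)$.
\end{assumption}
\begin{assumption}\label{a2}
$\max_i\|\kappa_{4,i}\|_F^2=o(s^4)$.
\end{assumption}
\begin{assumption}\label{a3}
$\max_{i\ne j}\E\{w_{ij}^4\one(w_{ij}^2>\epsilon n)\}\to0$ for every $\epsilon>0$.
\end{assumption}

Assumptions~\ref{a1} and \ref{a2} are among the conditions of \citet{CPWZ}. Assumption~\ref{a3} holds whenever $\max_{i\ne j}\E|w_{ij}|^{4+\delta}=o(n^{\delta/2})$ for some $\delta>0$. Their conditions give $\E w_{ij}^8=O(1)$ by their Lemma~S.1, so they imply all three assumptions.

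\begin{theorem}\label{t1}
(i) Under Assumptions~\ref{a1}--\ref{a3}, \eqref{C1} and \eqref{C2} hold, and $T_n\Rightarrow\chi_4^2$.

(ii) If the observations are identically distributed and \eqref{C1} and \eqref{C2} hold, then Assumptions~\ref{a1}--\ref{a3} hold.
\end{theorem}

\begin{remark}\label{r1}
For i.i.d.\ observations under Assumption~\ref{a1}, identity \eqref{id} below shows that Assumption~\ref{a2} is equivalent to $\E w_{12}^4\to3$. It therefore asks that the inner product of two observations have Gaussian kurtosis.
\end{remark}

No condition on third cumulants appears, for the following reason.

\begin{proposition}\label{p1}
Every random vector with finite fourth moments satisfies
\[
\|\kappa_3\|_F^2\le12\,\tr(\bms^3)+6\,\|\bms\|_F\|\kappa_4\|_F.
\]
Hence Assumptions~\ref{a1} and \ref{a2} imply $\max_i\|\kappa_{3,i}\|_F^2=o(s^3)$.
\end{proposition}

For $p=1$ this is, up to constants, Pearson's inequality between skewness and kurtosis. The point is that the constants do not depend on $p$.

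\subsection{Asymptotic Independence without Normality}

For symmetric kernels $k_{ij}=k_{ij}(\X_i,\X_j)$, put $g_{ij}=\E(k_{ij}^2\mid\X_i)$. We say that they satisfy (L) if
\begin{equation}
\max_{i\ne j}\E\{k_{ij}^2\one(|k_{ij}|>\epsilon n)+g_{ij}\one(g_{ij}>\epsilon n)\}\to0\quad\text{for every }\epsilon>0.\tag{L}
\end{equation}
It is enough that $\max_{i\ne j}\E k_{ij}^4=o(n)$. Let $\Z_i=(\Y_i\Y_i^\top-\bms)/s$, viewed as a vector in the space of symmetric matrices. Let $\mC_i$ be its covariance operator and $h_{ij}=\langle\Z_i,\Z_j\rangle$.

\begin{theorem}\label{t2}
Let the observations be identically distributed, and write $\mC=\mC_1$.

(i) Suppose that the $w_{ij}$ satisfy (L) and $\liminf\E w_{12}^4>1$. Then $M_n/\sd(M_n)$ and $V_n/\sd(V_n)$ are asymptotically independent if and only if
\begin{equation}\label{skew}
\E w_{12}^3=o\{(\E w_{12}^4)^{1/2}\}.
\end{equation}

(ii) We have $(M_n/\sd(M_n),V_n/\sd(V_n))\Rightarrow N(\bm0,\bm I_2)$ if and only if Assumption~\ref{a1} and \eqref{skew} hold, $\|\mC\|_{\op}=o(\|\mC\|_F)$, and both $w_{ij}$ and $h_{ij}/\|\mC\|_F$ satisfy (L).
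\end{theorem}

\begin{remark}
Part (i) allows any $\bms$ and any $p$, including fixed $p$. For example, \eqref{skew} holds for every centrally symmetric distribution. Part (ii) describes the normal limit when the variance formulas \eqref{C1} are not required.
\end{remark}

\section{Simultaneous Detection without Moment Assumptions}\label{s3}

\subsection{A Spectral Criterion}

The calibration of $T_n$ uses \eqref{C2} but not \eqref{C1}, and \eqref{C2} may hold when $\var(V_n)=\infty$. For a symmetric $n\times n$ matrix $\bm G$, first set the diagonal to zero. Then let $\widehat{\bm G}$ be its orthogonal projection onto the symmetric matrices with zero diagonal and zero row sums:
\[
\widehat G_{ij}=G_{ij}-\frac{G_{i\cdot}+G_{j\cdot}}{n-2}+\frac{G_{\cdot\cdot}}{(n-1)(n-2)},\qquad i\ne j,
\]
where dots denote sums. This is the U-centering of \citet{SR}. Let $\A$ be the U-centering of $(\X_i^\top\X_j)$, and $\B$ that of $(A_{ij}^2)$.

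\begin{theorem}\label{t3}
Let $\X_1,\ldots,\X_n$ be exchangeable, and let $s=s_n>0$ be any constants. Then \eqref{C2} holds if and only if, in probability,
\begin{equation}\label{spec}
\frac{\|\A\|_{\op}}{ns}\to0,\quad\frac{\|\B\|_{\op}}{ns^2}\to0,\quad\frac{\|\A\|_F^2}{n^2s^2}\to1,\quad\frac{\|\B\|_F^2}{n^2s^4}\to2,\quad\frac{\langle\A,\B\rangle}{n^2s^3}\to0.
\end{equation}
In that case $\widehat s/s\to1$ in probability and $T_n\Rightarrow\chi_4^2$.
\end{theorem}

\subsection{The Critical Moment in Linear Models}

Let $\X_i=\bm\mu+\bm\Gamma\bm z_i$, where all entries of all $\bm z_i$ are independent copies of a fixed variable $z$ with mean zero and variance one. Put $\bms=\bm\Gamma\bm\Gamma^\top$ and $s=\|\bms\|_F$, and let $\varrho=s^2/\|\bms\|_{\op}^2$ be the stable rank. Assumption~\ref{a1} is equivalent to $\varrho\to\infty$.

\begin{theorem}\label{t4}
(i) Suppose that $\varrho\to\infty$, and that $\E|z|^\alpha<\infty$ and $n^{4-\alpha}=O(\varrho^{\alpha-2})$ for some $\alpha\in(2,4]$. Then \eqref{C2} holds and $T_n\Rightarrow\chi_4^2$.

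(ii) Let $\bm\Gamma=\bm I_p$ and $p\asymp n^\gamma$ with $\gamma>0$, and put $\alpha_\gamma=2(2+\gamma)/(1+\gamma)$. Then
\[
\E|z|^{\alpha_\gamma}<\infty\quad\text{implies \eqref{C2}, which implies}\quad\lim_{x\to\infty}x^{\alpha_\gamma}\Pr(|z|>x)=0.
\]
\end{theorem}

\begin{remark}
Under Assumption~\ref{a1}, four moments always suffice, and three suffice when $\varrho\ge cn$. The critical exponent is $\alpha_1=3$ for $p\asymp n$, and it decreases to $2$ as $\gamma$ grows. Tail index three is also critical for certain sample correlation statistics \citep{LPXZ,CPW}.
\end{remark}

\section{Examples}\label{s4}

\textit{The first four moments do not determine the answer.} Let $p=2^m\to\infty$ and index the coordinates by $t\in\mathbb F_p$. Following \citet{ABI}, set $y_t=\varepsilon(-1)^{\mathrm{Tr}(bt+b't^3)}$, where the sign $\varepsilon$ and $b,b'\in\mathbb F_p$ are independent and uniform. These signs are four-wise independent, because distinct $t_1,\ldots,t_4$ with sum zero have $\sum t_j^3=(t_1+t_2)(t_1+t_3)(t_2+t_3)\neq0$. So $\bms=\bm I_p$, $\|\kappa_4\|_F^2=4p$, and Assumptions~\ref{a1} and \ref{a2} hold. Also $w_{12}^2\le p$, with equality with probability at least $p^{-2}$. By Theorem~\ref{t1}, \eqref{C1} and \eqref{C2} both hold if and only if $p=o(n)$. Fully independent signs have the same moments up to order four, and for them both hold whenever $p\to\infty$.

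\textit{Independence without the standard limit.} Let $\Y=\xi\bm g$, where $\bm g\sim N(\bm0,\bms)$ is independent of a fixed scalar $\xi$ with $\E\xi^2=1<\E\xi^4<\infty$. This includes the multivariate $t$ distribution with more than four degrees of freedom. Here $\E w_{12}^3=0$ and $\E w_{12}^4=(\E\xi^4)^2\{3+6\tr(\bms^4)/s^4\}$. By Theorem~\ref{t1} and Remark~\ref{r1}, \eqref{C1} and \eqref{C2} never both hold. By Theorem~\ref{t2}, the statistics are nevertheless asymptotically independent for every $\bms$.

\textit{Failure of independence.} Let the coordinates be independent standardized Bernoulli$(p^{-1/2})$ variables, with $p\to\infty$. Then $\bms=\bm I_p$, $\E w_{12}^3\to1$ and $\E w_{12}^4\to4$. By Theorem~\ref{t2}, the statistics are not asymptotically independent.

\section{Conclusion}\label{s5}

We have characterized the null limit behind the simultaneous test, in population terms when fourth moments exist and in sample terms in general. Three limitations remain. First, our converses assume identically distributed or exchangeable observations. Second, Theorem~\ref{t4} identifies the critical exponent but leaves a gap between a moment condition and a tail condition at that exponent. Third, all results concern the null distribution, and the power and localization theorems of \citet{CPWZ} are not revisited.

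\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\def\thesection{S.\arabic{section}}\def\theequation{S.\arabic{equation}}\def\thelemma{S.\arabic{lemma}}
\noindent{\bf\Large Supplementary Material}

\section{Proof of Main Results}

Except in Proposition~\ref{p1}, we rescale the data so that $s=1$. For $i\ne j$, let $c_{ij}(\tau)$ be $1/P_\tau^2$ if $i,j\in I$, be $1/P_{n-\tau}^2$ if $i,j\in J$, and be $-1/\{\tau(n-\tau)\}$ otherwise. Define symmetric matrices with zero diagonal by
\[
a_{ij}=2\sum_{\tau=2}^{n-2}\frac{\tau(n-\tau)}nc_{ij}(\tau),\qquad a'_{ij}=2\sum_{\tau=4}^{n-4}\frac{\tau(n-\tau)}nc_{ij}(\tau).
\]
Their rows sum to zero, so they annihilate every array of the form $d_i+d_j$. In particular $M_n=\sum_{i<j}a_{ij}A_{ij}$. For vectors $\eta_i$ put $U_\eta=n^{-1}\sum_{i<j}a_{ij}\langle\eta_i,\eta_j\rangle$, so that $M_n=nU_{\Y}$ under $\mathbb H_0$. For a matrix denoted by $\A$, $\K$ or $\bm D$, we write $r_i$ for the squared length of its $i$th row, which is at most the squared operator norm.

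On symmetric matrices, let $\mG\bm S=\bms\bm S\bms$, and let $\mK_i$ be the operator with entries $\kappa_{4,i}$. When fourth moments exist,
\[
\mC_i=2\mG+\mK_i,\qquad\|2\mG\|_F^2=2+2\tr(\bms^4),\qquad\|\mG\|_{\op}=\|\bms\|_{\op}^2.
\]
Put $q_i=\Y_i^\top\bms\Y_i$ and $v_i=\var(q_i)=\langle\bms,\mC_i\bms\rangle$. By the symmetry of $\kappa_{4,i}$, we have $\langle\mG,\mK_i\rangle=\langle\bms,\mK_i\bms\rangle=v_i-2\tr(\bms^4)$. The decomposition $w_{ij}^2=1+(q_i-1)+(q_j-1)+h_{ij}$ is orthogonal. Hence
\begin{equation}\label{id}
\|\mC_i\|_F^2=2-6\tr(\bms^4)+4v_i+\|\mK_i\|_F^2,\qquad\E w_{ij}^4=1+v_i+v_j+\langle\mC_i,\mC_j\rangle.
\end{equation}

\subsection{Proof of Proposition~\ref{p1}}

After a rotation and the removal of null coordinates, $\bms=\mathrm{diag}(\lambda_j)$ with all $\lambda_j>0$. Let $\Y$ be the centered vector and let $2\mG+\mK$ be the covariance operator of $\Y\Y^\top$. Define a map $N$ from $\bR^p$ to symmetric matrices by $N\bm e_j=\lambda_j^{-1/2}\E(y_j\Y\Y^\top)$. The variables $\lambda_j^{-1/2}y_j$ are centered and orthonormal, so Bessel's inequality gives
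\[
NN^*\preceq2\mG+\mK\preceq\mathcal D:=2\mG+|\mK|.
\]
Put $R_1=(2\mG)^{1/2}\mathcal D^{-1}N$ and $R_2=|\mK|^{1/2}\mathcal D^{-1}N$. Both are contractions, because $R_1^*R_1+R_2^*R_2=N^*\mathcal D^{-1}N\preceq\bm I$. Moreover,
\[
\kappa_3=N\bms^{1/2}=(2\mG)^{1/2}R_1\bms^{1/2}+|\mK|^{1/2}R_2\bms^{1/2}=:\kappa'+\kappa''.
\]
The second part satisfies $\|\kappa''\|_F^2=\tr(|\mK|R_2\bms R_2^*)\le\|\kappa_4\|_F\|\bms\|_F$. The first has entries $\kappa'_{jkl}=(2\lambda_j\lambda_k\lambda_l)^{1/2}(R_1\bm e_j)_{kl}$. Let $\mathcal T$ be the set of triples with $\lambda_j\ge\max(\lambda_k,\lambda_l)$. Then
\[
\sum_{\mathcal T}(\kappa'_{jkl})^2\le2\sum_j\lambda_j^3\|R_1\bm e_j\|_F^2\le2\tr(\bms^3).
\]
Since $\kappa_3$ is symmetric, $\|\kappa_3\|_F^2\le3\sum_{\mathcal T}(\kappa_3)_{jkl}^2\le6\{2\tr(\bms^3)+\|\kappa''\|_F^2\}$. The last assertion follows from $\tr(\bms^3)\le\|\bms\|_{\op}s^2$. \done

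\subsection{Proof of Theorem~\ref{t1}}

(i) All limits here are uniform in $i\ne j$. Assumptions~\ref{a1} and \ref{a2} give
\[
\|\bms\|_{\op}\to0,\quad\|\mC_i\|_{\op}\to0,\quad v_i\to0,\quad\E h_{ij}^2=\langle\mC_i,\mC_j\rangle\to2.
\]
By Lemmas~\ref{lw} and \ref{lr}(1), \eqref{C1} holds and $V_n/n=U_{\Z}+o_p(1)$. By \eqref{id}, $\E w_{ij}^4\to3$, so the $w_{ij}$ satisfy (L).

We check (L) for $h_{ij}$. For any variables $X,X'$,
\[
(X+X')^2\one(|X+X'|>2t)\le4X^2\one(|X|>t)+4X'^2\one(|X'|>t).
\]
Since $h_{ij}-w_{ij}^2\to-1$ in $L^2$, the first half of (L) for $h_{ij}$ is therefore equivalent to Assumption~\ref{a3}. For the second half,
\[
\E(h_{ij}^2\mid\X_i)=\langle\Z_i,\mC_j\Z_i\rangle=2\{q_i^2-2\Y_i^\top\bms^3\Y_i+\tr(\bms^4)\}+\langle\Z_i,\mK_j\Z_i\rangle.
\]
This tends to $2$ in $L^1$. Indeed, $q_i\to1$ in $L^2$, the nonnegative variable $\Y_i^\top\bms^3\Y_i$ has mean $\tr(\bms^4)$, and $\E|\langle\Z_i,\mK_j\Z_i\rangle|\le\langle|\mK_j|,\mC_i\rangle\le\|\mK_j\|_F\|\mC_i\|_F$. So (L) holds.

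By Lemma~\ref{li}(1), $U_{\Y}$ and $U_{\Z}$ are asymptotically normal. Their cross-covariance input is $\cov(\Y_i,\Z_i)=\kappa_{3,i}$, whose norm tends to zero by Proposition~\ref{p1}. The same lemma then gives asymptotic independence, and \eqref{C2} follows. Finally, $\widehat s^{\,2}$ averages $3$-dependent variables with mean $1$ and bounded variance. Hence $\widehat s\to1$ in probability and $T_n\Rightarrow\chi_4^2$.

(ii) Lemmas~\ref{lw} and \ref{lr}(1) give $\sd(V_n)/n=\{\sqrt{c_0}+o(1)\}\|\mC_1\|_F+o(1)$. So \eqref{C1} forces $\|\mC_1\|_F^2\to2$ and $V_n/n=U_{\Z}+o_p(1)$. Lemma~\ref{li}(2) with $\eta_i=\Y_i$ gives Assumption~\ref{a1}. The first identity in \eqref{id} then gives $4v_1+\|\mK_1\|_F^2\to0$, which contains Assumption~\ref{a2}. Lemma~\ref{li}(2) with $\eta_i=\Z_i/\|\mC_1\|_F^{1/2}$ gives (L) for $h_{ij}$. As shown in (i), this yields Assumption~\ref{a3}. \done

\subsection{Proof of Theorem~\ref{t2}}

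(i) By \eqref{id} and $v_1\le\|\mC\|_F$, we have $\|\mC\|_F^2\le\E w_{12}^4\le(1+\|\mC\|_F)^2$. Thus $\|\mC\|_F$ is bounded below and has the order of $(\E w_{12}^4)^{1/2}$. Put $\zeta_i=\Z_i/\|\mC\|_F^{1/2}$. By Lemma~\ref{lr}(1), the standardized statistics differ from $U_{\Y}/\sqrt{c_0}$ and $U_\zeta/\sqrt{c_0}$ by $o(1)$ in $L^2$. Also
\[
\|\cov(\Y_1,\zeta_1)\|_F^2=\frac{\E w_{12}^3}{\|\mC\|_F},\qquad\cov(U_{\Y},U_\zeta)=\{c_0+o(1)\}\frac{\E w_{12}^3}{\|\mC\|_F}.
\]
So \eqref{skew} implies asymptotic independence by Lemma~\ref{li}(1). Conversely, that lemma shows that $U_{\Y}^2$ is uniformly integrable. Since $U_\zeta$ is bounded in $L^2$, the product $U_{\Y}U_\zeta$ is uniformly integrable. Asymptotic independence therefore forces the covariance to vanish, which is \eqref{skew}.

(ii) By Lemma~\ref{li}, the first coordinate is asymptotically standard normal if and only if Assumption~\ref{a1} holds and the $w_{ij}$ satisfy (L). In that case \eqref{id} gives $\liminf\E w_{12}^4\ge3$, so (i) applies. Lemma~\ref{li} for $\zeta_i$ characterizes normality of the second coordinate, and (i) characterizes independence. \done

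\subsection{Proof of Theorem~\ref{t3}}

By exchangeability, we may apply an independent uniform permutation to the data and then condition on the data. By Lemma~\ref{le} with $\K=\A/n$, the first marginal of \eqref{C2} is equivalent to the two conditions on $\A$. Assume them. Lemma~\ref{lr}(2) gives $V_n=\sum_{i<j}a'_{ij}B_{ij}+o_p(n)$. By Lemma~\ref{le}, the second marginal is then equivalent to the two conditions on $\B$. Assume these as well. Lemmas~\ref{lw} and \ref{lp} give $\sum_{i<j}(a_{ij}-a'_{ij})B_{ij}=O_p(1)$, so
\[
t_1M_n+t_2V_n=\sum_{i<j}a_{ij}(t_1A_{ij}+t_2B_{ij})+o_p(n).
\]
By Lemma~\ref{le} and the Cram\'er--Wold device, \eqref{C2} is now equivalent to $\|t_1\A+t_2\B\|_F^2/n^2\to t_1^2+2t_2^2$ in probability for all $t_1,t_2$. This is the last condition in \eqref{spec}.

It remains to treat $\widehat s$. We have $H_{ijkl}=(A_{ik}-A_{il}-A_{jk}+A_{jl})^2/4$. By Lemma~\ref{lp}, its permutation mean is $m_H=\|\A\|_F^2/\{n(n-3)\}$, which tends to $1$ in probability. Since $H\ge0$, two summands of $\widehat s^{\,2}$ with disjoint indices have permutation covariance at most $\{(P_n^4)^2/P_n^8-1\}m_H^2\le Cm_H^2/n$. Only $O(n)$ pairs of summands overlap, so the permutation variance of $\widehat s^{\,2}$ is at most $Cm_H^2/n+Cn^{-3}\sum A_{ij}^4$. The U-centering formula gives
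\begin{equation}\label{AB}
A_{ij}^2-B_{ij}=\frac{r_i+r_j}{n-2}-\frac{\sum_kr_k}{(n-1)(n-2)},\qquad i\neq j.
\end{equation}
Hence $\sum A_{ij}^4\le\|\B\|_F^2+C\|\A\|_{\op}^2\|\A\|_F^2/n=o_p(n^3)$, and the variance tends to zero in probability. \done

\subsection{Proof of Theorem~\ref{t4}}

Let $\bm\Omega=\bm\Gamma^\top\bm\Gamma$, with columns $\bm\omega_k$. Then $w_{ij}=\bm z_i^\top\bm\Omega\bm z_j$, $\|\bm\Omega\|_F=1$ and $\|\bm\omega_k\|^2\le1/\varrho$. Write $w_{ij}=A_{ij}+d_i+d_j$ for $i\ne j$. Lemma~\ref{lp}(2) and $\sum_{i\ne j}(d_i+d_j)^2\ge2(n-2)\sum d_i^2$ give
\begin{equation}\label{d}
\textstyle\sum_id_i^2=O_p(1).
\end{equation}

(i) If $z$ is bounded, then $\|\kappa_4\|_F^2=(\E z^4-3)^2\sum\Omega_{kl}^4\le C/\varrho$, and two applications of Lemma~\ref{lk}(2) give $\E w_{12}^8\le C$. So Theorem~\ref{t1} applies. In general, fix $\delta>0$ and a bounded standardized function $\bar z$ of $z$ with $\|z-\bar z\|_2\le\delta$. Bars denote quantities computed from $\bar z$. Since $\|w_{12}-\bar w_{12}\|_2\le2\delta$, we have $\|M_n-\bar M_n\|_2\le C\delta n$. As $\delta$ is arbitrary, $M_n/n\Rightarrow N(0,c_0)$. Lemma~\ref{le} gives $\|\A\|_F=O_p(n)$ and $\|\A\|_{\op}=o_p(n)$.

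By Lemma~\ref{lr}(2), $V_n=\sum_{i<j}a'_{ij}A_{ij}^2+o_p(n)$. Up to an additive array, $w_{ij}^2-A_{ij}^2$ equals $2A_{ij}(d_i+d_j)+2d_id_j$. By \eqref{d}, the latter matrix has Frobenius norm $O_p(\|\A\|_{\op}+1)=o_p(n)$. Lemma~\ref{lp}(1) therefore gives
\[
V_n=\sum_{i<j}a'_{ij}h_{ij}+o_p(n),\qquad h_{ij}=\langle\bm\Omega(\bm z_i\bm z_i^\top-\bm I)\bm\Omega,\ \bm z_j\bm z_j^\top-\bm I\rangle.
\]
The same holds for $\bar V_n$. Split $\bm z_i\bm z_i^\top-\bm I$ into its off-diagonal part $\bm O_i$ and its diagonal entries $e_{ik}=z_{ik}^2-1$. The entries of $\bm O_i-\bar{\bm O}_i$ above the diagonal are uncorrelated, with variance at most $4\delta^2$. The map $\bm S\mapsto\bm\Omega\bm S\bm\Omega$ has Frobenius norm at most one. So the contributions of $\langle\bm\Omega\bm O_i\bm\Omega,\bm O_j\rangle$ to $V_n/n$ and $\bar V_n/n$ differ by at most $C\delta$ in $L^2$.

The other contributions are
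\[
F_1=\frac1n\sum_{i<j}a'_{ij}\sum_{k,l}\Omega_{kl}^2e_{ik}e_{jl},\qquad F_2=\frac1n\sum_{i<j}a'_{ij}\sum_ke_{ik}\,\bm\omega_k^\top\bm O_j\bm\omega_k,
\]
and the analogue of $F_2$ with $i>j$. Replace $e_{ik}$ and $e_{jl}$ by arbitrary centered functions $e'(z_{ik})$ and $e''(z_{jl})$, and let $1<\beta\le2$. Apply Lemma~\ref{lk}(1) to the martingale indexed by $j$, and then to the conditionally independent inner sums. We have $\E(\bm\omega_k^\top\bm O_j\bm\omega_k)^2\le2\|\bm\omega_k\|^4$ and $\sum|\Omega_{kl}|^{2\beta}\le\sum\|\bm\omega_k\|^{2\beta}\le\varrho^{1-\beta}$. Therefore
\[
\E|F_1|^\beta\le Cn^{2-\beta}\varrho^{1-\beta}\,\E|e'|^\beta\,\E|e''|^\beta,\qquad\E|F_2|^\beta\le Cn^{2-\beta}\varrho^{1-\beta}\,\E|e'|^\beta.
\]
The factor $n^{2-\beta}\varrho^{1-\beta}$ tends to zero for $\beta=2$ and is bounded for $\beta=\alpha/2$. Write $z^2-1$ as a bounded centered part plus a centered part of arbitrarily small $L^{\alpha/2}$ norm. Use $\beta=2$ for terms with only bounded parts, and $\beta=\alpha/2$ for the others. This shows that these contributions are $o_p(1)$, for both $z$ and $\bar z$. Letting $\delta\to0$ proves \eqref{C2}, and Theorem~\ref{t3} gives the limit of $T_n$.

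(ii) The first implication is (i) with $\varrho=p$. Now assume \eqref{C2}. Theorem~\ref{t3} and \eqref{AB} give $\max A_{ij}^2\le\|\B\|_{\op}+C\|\A\|_{\op}^2/n=o_p(n)$. By \eqref{d},
\[
\max_{i\ne j}\Big|\sum_{l=1}^pz_{il}z_{jl}\Big|=o_p(\sqrt{np}).
\]
The arrays $(z_{il}z_{jl})_{i\ne j}$ are i.i.d.\ in $l$. Lemma~\ref{lk}(5), with the maximum norm, gives $\max_l\max_{i\ne j}|z_{il}z_{jl}|=o_p(\sqrt{np})$. Put $x_n=(np)^{1/4}$. Then $p$ times the probability that at least two of $|z_{11}|,\ldots,|z_{n1}|$ exceed $x_n$ tends to zero. Hence $pn^2\Pr(|z|>x_n)^2\to0$. Since $pn^2\asymp x_n^{2\alpha_\gamma}$ and $x_{n+1}/x_n$ is bounded, the claim follows by monotonicity of the tail. \done

\section{Auxiliary Lemmas}

Let $u_1,\ldots,u_n$ be independent and uniform on $(0,1)$, with ranks $\pi_1,\ldots,\pi_n$. Put
\[
\phi(u,v)=-2\log(1-u\wedge v)-2\log(u\vee v)-2=2\int_0^1\frac{\{\one(u\le t)-t\}\{\one(v\le t)-t\}}{t(1-t)}\,dt.
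\]
This kernel integrates to zero in each argument and has all moments finite. Its eigenvalues are $2/\{m(m+1)\}$, $m\ge1$ \citep{AD}, so $\E\phi(u_1,u_2)^2=2c_0$.

\begin{lemma}\label{lw}
We have $\|\bm a-\bm a'\|_F\le C$. For $\bm b\in\{\bm a,\bm a'\}$,
\[
\max_i\sum_jb_{ij}^4\le Cn,\qquad\E\{b_{\pi_1\pi_2}-\phi(u_1,u_2)\}^2\to0,\qquad n^{-2}\sum_{i<j}b_{ij}^2\to c_0.
\]
\end{lemma}

\begin{lemma}\label{lp}
(1) Let $\bm G,\bm G'$ be fixed symmetric matrices with zero diagonals, and let $\bm G$ have zero row sums. The means of $G_{\pi_1\pi_2}^2$, $G_{\pi_1\pi_2}G_{\pi_1\pi_3}$ and $G_{\pi_1\pi_2}G_{\pi_3\pi_4}$ are $\|\bm G\|_F^2$ times $1/P_n^2$, $-1/P_n^3$ and $2/P_n^4$. Moreover,
\[
\E\Big(\sum_{i<j}G_{ij}G'_{\pi_i\pi_j}\Big)^2=\E\Big(\sum_{i<j}G'_{ij}G_{\pi_i\pi_j}\Big)^2\le\frac{\|\bm G\|_F^2\|\bm G'\|_F^2}{2n(n-3)}.
\]
(2) If $\bm G$ is random, symmetric with zero diagonal, and its entries above the diagonal are orthonormal, then $\E\|\bm G-\widehat{\bm G}\|_F^2=2n$.
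\end{lemma}

The next lemma reduces $V_n$ to a statistic of order two.

\begin{lemma}\label{lr}
(1) In the setting of Section~\ref{s2}, $\|V_n-nU_{\Z}\|_2\le C\sqrt n\,(1+\max_i\|\mC_i\|_F)$.

(2) If the data are exchangeable, $\|\A\|_F=O_p(n)$ and $\|\A\|_{\op}=o_p(n)$, then $V_n=\sum_{i<j}a'_{ij}B_{ij}+o_p(n)$.
\end{lemma}

Let $\xi_1,\ldots,\xi_n$ be independent, with an independent copy $\xi'$. An array $f=(f_{ij})_{i\ne j}$ of square-integrable kernels is \emph{canonical} if $f_{ij}(x,y)=f_{ji}(y,x)$ and $\E f_{ij}(x,\xi_j)=0$. Put
\begin{gather*}
U(f)=\sum_{i<j}f_{ij}(\xi_i,\xi_j),\qquad\Lambda(f)=\sum_i\E\Big\{\sum_{j\ne i}f_{ij}(\xi_i,\xi_j)\Big\}^4,\\
(f\star f')_{jl}(y,y')=\sum_{i\ne j,l}\E f_{ij}(\xi_i,y)f'_{il}(\xi_i,y'),\qquad\|f\star f'\|^2=\sum_{j,l}\E(f\star f')_{jl}(\xi_j,\xi_l')^2.
\end{gather*}
The Cauchy--Schwarz inequality gives $\|f\star f'\|\le2\|U(f)\|_2\|U(f')\|_2$. Conditioning on $\xi_i$ gives
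\begin{equation}\label{Lam}
\Lambda(f)\le\sum_i\Big[3\E\Big\{\sum_j\E(f_{ij}^2\mid\xi_i)\Big\}^2+\sum_j\E f_{ij}^4\Big].
\end{equation}

\begin{lemma}\label{ls}
Let $f,f'$ be canonical, with $U(f)$ and $U(f')$ bounded in $L^2$. Suppose that some canonical $\bar f$ satisfies $\|U(f-\bar f)\|_2\to0$ and $\Lambda(\bar f)\to0$.

(1) If $\|f\star f'\|\to0$ and $\cov\{U(f),U(f')\}\to0$, then $U(f)$ and $U(f')$ are asymptotically independent.

(2) If $\|f\star f\|\to0$ and $\var\,U(f)\to\sigma^2$, then $U(f)\Rightarrow N(0,\sigma^2)$.
\end{lemma}

\begin{lemma}\label{lc}
Let the $\xi_i$ be i.i.d., let $k$ be a canonical kernel with finite fourth moment, and let $\bm D$ be symmetric with zero diagonal. Write $k_{12}=k(\xi_1,\xi_2)$, $g=\E(k_{12}^2\mid\xi_1)$ and $k^{(2)}=\E(k_{13}k_{23}\mid\xi_1,\xi_2)$. The fourth cumulant of $\sum_{i<j}D_{ij}k_{ij}$ is
\[
\tfrac12\{\E k_{12}^4-3(\E k_{12}^2)^2\}S_1+3\var(g)(S_2-S_1)+6\E(k_{12}^2k^{(2)})S_3+3\E(k^{(2)})^2S_4,
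\]
where $S_1=\sum D_{ij}^4$, $S_2=\sum r_i^2$, $S_3=\sum D_{ij}^2(\bm D^2)_{ij}$ and $S_4=\tr(\bm D^4)-2S_2+S_1$.
\end{lemma}

The following lemma is the source of the normality converses.

\begin{lemma}\label{le}
Let $\K$ be a random symmetric matrix with zero diagonal and zero row sums, whose law is invariant under simultaneous permutations of rows and columns. Let $\bm b\in\{\bm a,\bm a'\}$ and $\sigma>0$. Then $\sum_{i<j}b_{ij}K_{ij}\Rightarrow N(0,c_0\sigma^2)$ if and only if $\|\K\|_F\to\sigma$ and $\|\K\|_{\op}\to0$ in probability.
\end{lemma}

\begin{lemma}\label{li}
Let $(\eta_i,\zeta_i)$ be centered Euclidean-vector-valued functions of the independent $\X_i$, with covariances uniformly bounded in Frobenius norm.

(1) Suppose that $\langle\eta_i,\eta_j\rangle$ satisfies (L). If $\max_i\|\cov(\eta_i)\|_{\op}\to0$ and $\var(U_\eta)\to\sigma^2$, then $U_\eta\Rightarrow N(0,\sigma^2)$. If $\max_i\|\cov(\eta_i,\zeta_i)\|_F\to0$, then $U_\eta$ and $U_\zeta$ are asymptotically independent. In the i.i.d.\ case, $U_\eta^2$ is uniformly integrable.

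(2) If the $\eta_i$ are i.i.d., $\|\cov(\eta_1)\|_F=1$ and $U_\eta\Rightarrow N(0,c_0)$, then $\|\cov(\eta_1)\|_{\op}\to0$ and $\langle\eta_i,\eta_j\rangle$ satisfies (L).
\end{lemma}

We also use the following known inequalities.

\begin{lemma}\label{lk}
(1) For martingale differences $X_j$ and $1\le\beta\le2$, $\E|\sum X_j|^\beta\le2\sum\E|X_j|^\beta$ \citep{vBE}.

(2) For martingale differences and $m\ge2$, $\|\sum X_j\|_m^2\le C_m\sum\|X_j\|_m^2$ (Burkholder's inequality).

(3) The mean of a continuous convex function of a sample sum is no larger without replacement than with replacement \citep[Theorem~4]{Hoe}.

(4) For a uniform permutation $\pi$, $\var F(\pi)\le(2n)^{-1}\sum_{k<l}\E\{F((kl)\pi)-F(\pi)\}^2$. This expresses the spectral gap $2/n$ of random transpositions \citep{DS}.

(5) For i.i.d.\ vectors $X_l$ in a normed space, $\Pr(\max_{k\le p}\|\sum_{l\le k}X_l\|>t)\le C\Pr(\|\sum_{l\le p}X_l\|>t/C)$, with $C$ universal \citep{MS}.
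\end{lemma}

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lw}}

Each matrix $n^{-1}\tau(n-\tau)\{c_{ij}(\tau)\}$ has bounded Frobenius norm, and $\bm a-\bm a'$ involves four of them. It thus suffices to treat $\bm a$. For $i<j$,
\[
a_{ij}=2\Big(1-\frac1n\Big)\Big(\sum_{\tau=2}^{i-1}\frac1{n-\tau-1}+\sum_{\tau=j}^{n-2}\frac1{\tau-1}\Big)-2+\frac6n.
\]
So $|a_{ij}|\le C[1+\log(n/j)+\log\{n/(n+1-j)\}]$ for all $i\ne j$, which gives the fourth-power bound. Since $\pi_k/n\to u_k$ almost surely, $a_{\pi_1\pi_2}\to\phi(u_1,u_2)$ almost surely. The fourth moments are bounded, so the convergence holds in $L^2$. The last limit follows. \done

\subsection{Proof of Lemma~\ref{lp}}

(1) Zero row sums give $\sum^*G_{ij}G_{ik}=-\|\bm G\|_F^2$ and $\sum^*G_{ij}G_{kl}=2\|\bm G\|_F^2$, hence the three means. The two second moments agree because $\pi^{-1}$ is uniform. Replacing $\bm G'$ by $\widehat{\bm G}'$ leaves the sums unchanged. Expanding the square then gives
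\[
\tfrac14\|\bm G\|_F^2\|\widehat{\bm G}'\|_F^2\Big(\frac2{P_n^2}+\frac4{P_n^3}+\frac4{P_n^4}\Big)=\frac{\|\bm G\|_F^2\|\widehat{\bm G}'\|_F^2}{2n(n-3)}.
\]
(2) The matrix $\bm G-\widehat{\bm G}$ is the projection of $\bm G$ onto the $n$-dimensional space of arrays $(d_i+d_j)_{i\ne j}$, and each entry is counted twice. \done

\subsection{Proof of Lemma~\ref{lr}}

Put $m=\min(\tau,n-\tau)$, so that $\tau(n-\tau)/n\le m$.

(1) With $\bm S_{ij}=(\Y_i\Y_j^\top+\Y_j\Y_i^\top)/2$,
\[
H_{ijkl}=\langle\bms+\tfrac12(\Z_i+\Z_j)-\bm S_{ij},\ \bms+\tfrac12(\Z_k+\Z_l)-\bm S_{kl}\rangle.
\]
The terms containing $\bms$ cancel in $V_n(\tau)$. What remains is $\sum_{i\ne j}c_{ij}(\tau)h_{ij}$, plus boundedly many averages of $\langle\Z_i,\bm S_{kl}\rangle$ over at least $cm^3$ triples and of $\langle\bm S_{ij},\bm S_{kl}\rangle$ over at least $cm^4$ quadruples. Terms with different index sets are orthogonal. Their second moments are $\langle\mC_i,\mG\rangle\le\|\mC_i\|_F$ and $\|\mG\|_F^2\le1$. With $\chi=\max_i\|\mC_i\|_F$, the weighted sum of these averages has $L^2$ norm at most $C\sum_m(\chi^{1/2}m^{-1/2}+m^{-1})$. Replacing $\bm a'$ by $\bm a$ costs at most $C\chi$.

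(2) Condition on the data, permute them uniformly, and put $\nu=\|\A\|_F^2/n^2$. Expanding $H_{ijkl}=(A_{ik}-A_{il}-A_{jk}+A_{jl})^2/4$ gives
\[
V_n(\tau)=\sum_{i\ne j}c_{ij}(\tau)A_{ij}^2-2(\bar T_{II}+\bar T_{JJ}-\bar T_{IJ}-\bar T_{JI})+\bar W_{II}+\bar W_{JJ}-2\bar W_{IJ}.
\]
Here $\bar T_{SS'}$ averages $A_{ij}A_{kj}$ over distinct indices $i,k\in S$, $j\in S'$. Similarly, $\bar W_{SS'}$ averages $A_{ij}A_{kl}$ over distinct indices $i,k\in S$, $j,l\in S'$. By Lemma~\ref{lp}, each of
\[
\sum_{i\in S,j\in S'}A_{ij}^2,\qquad\sum_{j\in S'}\Big(\sum_{i\in S}A_{ij}\Big)^2,\qquad\Big(\sum_{i\in S,j\in S'}A_{ij}\Big)^2
\]
has mean at most $C|S||S'|\nu$. The sums defining $\bar T$ and $\bar W$ are fixed linear combinations of these quantities and their versions with $S,S'$ interchanged. So $\E|\bar T_{SS'}|\le C\nu/m$ and $\E|\bar W_{SS'}|\le C\nu/m^2$.

All four $\bar T$'s have the same mean, and we now bound their variances. In the original labeling, let $\bm\xi,\bm\zeta$ be the indicator vectors of the random sets $\pi(S),\pi(S')$, and put $\bm t=\A\bm\xi$. The sum defining $\bar T_{SS'}$ is
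\[
T=\sum_j\zeta_jt_j^2-\sum_{i,j}\xi_i\zeta_jA_{ij}^2.
\]
Transposing labels $k,l$ changes each indicator vector by $\bm0$ or $\pm(\bm e_k-\bm e_l)$. It turns $\bm t$ into a vector $\bm t'$ with the same law. With $\bm g=\A(\zeta_jt_j)_{j\le n}$, the change in $T$ is at most
\[
2|g_k|+2|g_l|+4(r_k+r_l)+t_k'^2+t_l'^2.
\]
The rows of $\A$ sum to zero, so Lemma~\ref{lk}(3) gives $\E t_k^4\le4r_k^2$. Hence $\E\|\bm g\|^2\le2\|\A\|_{\op}^2\|\A\|_F^2$. Lemma~\ref{lk}(4) now gives $\var(T)\le C\|\A\|_{\op}^2\|\A\|_F^2$. Summing over $\tau$,
\begin{align*}
\E\Big|V_n-\sum_{i<j}a'_{ij}B_{ij}\Big|&\le C\sum_{m\le n}\Big\{\min\Big(\nu,\frac{\|\A\|_{\op}\|\A\|_F}{m^2}\Big)+\frac\nu m\Big\}\\
&\le C\{(\nu\|\A\|_{\op}\|\A\|_F)^{1/2}+\nu\log n\}.
\end{align*}
The right-hand side is $o_p(n)$. \done

\subsection{Proof of Lemma~\ref{ls}}

We may assume $f=\bar f$, and we write $\Lambda=\Lambda(f)$. Independently for each $j$, let $\xi_j^\theta$ equal $\xi_j$ with probability $\theta$ and $\xi_j'$ otherwise. Evaluate $U=U(f)$ at $\xi$ and $U'=U(f')$ at $\xi^\theta$. Put
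\[
L_i(x)=\sum_{j\ne i}f_{ij}(x,\xi_j),\qquad L_i'(x)=\sum_{j\ne i}f'_{ij}(x,\xi_j^\theta).
\]
Let $\E_i$ integrate $x$ against the law of $\xi_i$. The norms of $L_i,L_i'$ below include this integration. Define $\gamma_i=\E_i(L_iL_i')$ and
\[
\Gamma=\sum_i\gamma_i=\sum_{j,l}(f\star f')_{jl}(\xi_j,\xi_l^\theta).
\]
The part with $j\ne l$ has second moment at most $2\|f\star f'\|^2$, because different unordered pairs contribute orthogonal terms. The diagonal terms $\Delta_j$ are independent, and their means sum to $2\theta\cov\{U(f),U(f')\}$. Also $\Delta_j^2\le G_jG_j'$, where $G_j=\E\{L_j(\xi_j)^2\mid\xi_j\}$ and $G'_j=\E\{L'_j(\xi^\theta_j)^2\mid\xi^\theta_j\}$. By H\"older's inequality,
\[
\sum_j\E|\Delta_j|^{4/3}\le\Big(\sum_j\E G_j^2\Big)^{1/3}\Big(\sum_j\E G_j'\Big)^{2/3}\le C\Lambda^{1/3}.
\]
Lemma~\ref{lk}(1) then gives, uniformly in $\theta$,
\begin{equation}\label{Gam}
\E|\Gamma-2\theta\cov\{U(f),U(f')\}|\le\sqrt2\,\|f\star f'\|+C\Lambda^{1/4}.
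\end{equation}

(1) Put $\psi(\theta)=\E e^{\ii t_1U+\ii t_2U'}$. We must show $\psi(1)-\psi(0)\to0$. Let $U_{-i}=U-L_i(\xi_i)$ and $U'_{-i}=U'-L_i'(\xi_i^\theta)$, which do not involve coordinate $i$. Differentiating the product measure gives
\[
\psi'(\theta)=\sum_i\E\Big[e^{\ii t_1U_{-i}+\ii t_2U'_{-i}}\big\{\E_ie^{\ii t_1L_i+\ii t_2L_i'}-\E_ie^{\ii t_1L_i}\,\E_ie^{\ii t_2L_i'}\big\}\Big].
\]
We have $\E_iL_i=\E_iL_i'=0$ and $|e^{\ii x}-1-\ii x|\le C\min(x^2,|x|^{3/2})$. So the expression in braces is $-t_1t_2\gamma_i$, up to an error of at most
\[
C\{\E_i(L_i^2|L_i'|)+\E_i(|L_i||L_i'|^{3/2})+\E_iL_i^2\,\E_i|L_i'|\}.
\]
Replacing $U_{-i},U'_{-i}$ by $U,U'$ then costs at most $C|\gamma_i|\{|L_i(\xi_i)|+|L_i'(\xi_i^\theta)|^{1/2}\}$. Note that $\|\gamma_i\|_{4/3}\le\|L_i\|_4\|L_i'\|_2$. By H\"older's inequality, the total expected error is at most
\[
C\sum_i\big(\|L_i\|_4^2\|L_i'\|_2+\|L_i\|_4\|L_i'\|_2^{3/2}\big)\le C(\Lambda^{1/2}+\Lambda^{1/4}).
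\]
Thus $\psi'(\theta)=-t_1t_2\E(\Gamma e^{\ii t_1U+\ii t_2U'})+o(1)$, which tends to zero uniformly by \eqref{Gam}.

(2) Take $f'=f$ and $\theta=1$. Since $2U=\sum_iL_i(\xi_i)$, the same expansion and \eqref{Gam} give
\[
\frac d{dt}\E e^{\ii tU}=\frac\ii2\sum_i\E\{e^{\ii tU_{-i}}\E_i(L_ie^{\ii tL_i})\}=-\frac t2\E(\Gamma e^{\ii tU})+o(1)=-t\sigma^2\E e^{\ii tU}+o(1),
\]
locally uniformly in $t$. Integrating gives $\E e^{\ii tU}\to e^{-t^2\sigma^2/2}$. \done

\subsection{Proof of Lemma~\ref{lc}}

Expand the cumulant over ordered quadruples of edges. A term vanishes unless its multigraph is connected and has no vertex of degree one. Four types remain: a quadruple edge, two double edges sharing a vertex, a triangle with one double edge, and a four-cycle. Their joint cumulants are $\E k_{12}^4-3(\E k_{12}^2)^2$, $\var(g)$, $\E(k_{12}^2k^{(2)})$ and $\E(k^{(2)})^2$. They have $1$, $6$, $12$ and $24$ orderings. Their total weights are $S_1/2$, $(S_2-S_1)/2$, $S_3/2$ and $\frac18\sum^*D_{ij}D_{jk}D_{kl}D_{li}=S_4/8$. \done

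\subsection{Proof of Lemma~\ref{le}}

Take the $u_i$ independent of $\K$. The statistic has the same law as $Q=\sum_{i<j}b_{\pi_i\pi_j}K_{ij}$. Put $Q^*=\sum_{i<j}K_{ij}\phi(u_i,u_j)$. The ranks are uniform given the order statistics, so Lemmas~\ref{lw} and \ref{lp} give
\begin{equation}\label{haj}
\E\{(Q-Q^*)^2\mid\K\}\le\delta_n\|\K\|_F^2,\qquad\E(Q^{*2}\mid\K)=c_0\|\K\|_F^2,
\end{equation}
for constants $\delta_n\to0$.

\textit{Sufficiency.} Condition on $\K$ and take $f_{ij}=K_{ij}\phi$. By \eqref{Lam}, $\Lambda(f)\le C\sum r_i^2$, and $\|f\star f\|^2=C\tr(\K^4)$. Both are at most $C\|\K\|_{\op}^2\|\K\|_F^2$. Lemma~\ref{ls}(2) and \eqref{haj} give the limit.

\textit{Necessity, Step 1: tightness.} Two applications of Lemma~\ref{lk}(2) give $\E(|Q^*|^m\mid\K)\le C_m\|\K\|_F^m$ for all $m\ge2$. The Paley--Zygmund inequality and \eqref{haj} then give $\Pr(|Q|\ge c\|\K\|_F\mid\K)\ge c$ for large $n$. Since $Q$ is tight, so is $\|\K\|_F$. By \eqref{haj}, $Q^*\Rightarrow N\sim N(0,c_0\sigma^2)$. On the event $\mathcal E_x=\{\|\K\|_F\le x\}$, all powers of $Q^*$ are uniformly integrable. Hence
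\begin{equation}\label{mom}
\limsup_n\E(|Q^*|^m;\mathcal E_x)\le\E|N|^m\le(C\sqrt m)^m.
\end{equation}

\textit{Step 2: the entries are small.} Let $\mu=\max|K_{ij}|$. Conditioning on $(u_i,u_j)$ and using Jensen's inequality gives $\E(|Q^*|^m\mid\K)\ge\mu^m\E|\phi|^m$. On $(0,e^{-m})^2$ we have $\phi\ge2m-2$, so $\E|\phi|^m\ge(cm)^m$. By \eqref{mom},
\[
\limsup_n\Pr(\mu>\epsilon,\mathcal E_x)\le\{C/(\epsilon\sqrt m)\}^m.
\]
Letting $m\to\infty$ and then $x\to\infty$ shows that $\mu\to0$ in probability.

\textit{Step 3: a lower bound on the kurtosis.} Work on $\mathcal E_x$ and apply Lemma~\ref{lc} with $\bm D=\K$ and $k=\phi$. We have $S_1+|S_3|\le C_x\mu$. We claim that $S_4\ge-C_x\sqrt\mu$.

Let $\mathcal H=\{i:r_i>\sqrt\mu\}$, so that $|\mathcal H|\sqrt\mu\le x^2$. Setting the $\mathcal H\times\mathcal H$ block to zero changes $\K$ by at most $|\mathcal H|\mu\le x^2\sqrt\mu$ in Frobenius norm. It therefore changes $\tr(\K^4)$ and $S_2$ by at most $C_x\sqrt\mu$. The new matrix has the block form $\K'=\left(\begin{smallmatrix}\bm0&\bm E\\\bm E^\top&\bm F\end{smallmatrix}\right)$, with squared row lengths $r_i'\le r_i$. Since $\bm E^\top\bm E$ and $\bm F^2$ are positive semidefinite,
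\begin{align*}
\tr(\K'^4)&\ge\|\bm E\bm E^\top\|_F^2+\|\bm E^\top\bm E+\bm F^2\|_F^2\ge2\|\bm E\bm E^\top\|_F^2\\
&\ge2\sum_{i\in\mathcal H}r_i'^2\ge2\sum_ir_i'^2-2x^2\sqrt\mu.
\end{align*}
This proves the claim.

The coefficient $\E(k^{(2)})^2$ is positive because $\phi\ne0$. The coefficient $\var(g)$ is positive too: the function $g(u)=\int\phi(u,v)^2dv$ tends to $\int(2\log v+2)^2dv=4$ as $u\to0$, whereas its mean is $2c_0\ne4$. Since $\|\K\|_{\op}^4\le\tr(\K^4)\le S_4+2S_2$, there is a constant $c_1>0$, independent of $x$, such that
\[
\E(Q^{*4}\mid\K)\ge3c_0^2\|\K\|_F^4+c_1\|\K\|_{\op}^4-C_x\sqrt\mu\quad\text{on }\mathcal E_x.
\]

\textit{Step 4: conclusion.} By Steps 2 and 3 and \eqref{mom},
\[
\limsup_n\E(3c_0^2\|\K\|_F^4+c_1\|\K\|_{\op}^4;\mathcal E_x)\le3c_0^2\sigma^4.
\]
For every $y>0$, $c_0\E(\|\K\|_F^2;\mathcal E_x)\ge\E\min(Q^{*2},y)-y\Pr(\mathcal E_x^c)$. Hence $\lim_{x\to\infty}\liminf_n\E(\|\K\|_F^2;\mathcal E_x)\ge\sigma^2$. Together these give
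\[
\lim_{x\to\infty}\limsup_n\E\{3c_0^2(\|\K\|_F^2-\sigma^2)^2+c_1\|\K\|_{\op}^4;\mathcal E_x\}=0.
\]
Tightness of $\|\K\|_F$ completes the proof. \done

\subsection{Proof of Lemma~\ref{li}}

(1) Put $k_{ij}=\langle\eta_i,\eta_j\rangle$, $f_{ij}=a_{ij}k_{ij}/n$ and $f'_{ij}=a_{ij}\langle\zeta_i,\zeta_j\rangle/n$. Choose $\epsilon_n\to0$ so slowly that (L) holds with $\epsilon=\epsilon_n$. Let $\bar k_{ij}$ be the canonical projection of
\[
k_{ij}\one\{\max(|k_{ij}|,g_{ij},g_{ji})\le\epsilon_nn\},
\]
obtained by subtracting its two conditional means and adding its mean. Then
\[
\max_{i\ne j}\|k_{ij}-\bar k_{ij}\|_2\to0,\qquad|\bar k_{ij}|\le4\epsilon_nn,\qquad\E(\bar k_{ij}^2\mid\X_i)\le4\epsilon_nn.
\]
By Lemma~\ref{lw} and \eqref{Lam}, $\bar f_{ij}=a_{ij}\bar k_{ij}/n$ satisfies $\|U(f-\bar f)\|_2\to0$ and $\Lambda(\bar f)\le C\epsilon_n$.

Next, $(f\star f')_{jl}=n^{-2}\sum_{i\ne j,l}a_{ij}a_{il}\langle\eta_j,\cov(\eta_i,\zeta_i)\zeta_l'\rangle$, where $\zeta_l'$ is an independent copy of $\zeta_l$. Since $\sum_i|a_{ij}a_{il}|\le Cn$, Minkowski's inequality gives
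\[
\|f\star f'\|\le C\max_{i,j,l}\|\cov(\eta_j)\|_{\op}^{1/2}\|\cov(\zeta_l)\|_{\op}^{1/2}\|\cov(\eta_i,\zeta_i)\|_F.
\]
Also $|\cov(U_\eta,U_\zeta)|\le C\max_i\|\cov(\eta_i,\zeta_i)\|_F^2$. The first two claims follow from Lemma~\ref{ls}, taking $\zeta=\eta$ for normality.

In the i.i.d.\ case, apply Lemma~\ref{lc} to $\bm D=\bm a/n$ and $\bar k$. Here $S_1=O(n^{-2})$, $S_2+|S_3|=O(n^{-1})$ and $S_4=O(1)$. Their coefficients are $o(n^2)$, $o(n)$, $o(n)$ and $O(1)$. So $U(\bar f)$ is bounded in $L^4$, and $U_\eta^2$ is uniformly integrable.

(2) Let $\bm\Psi=\cov(\eta_1)$, and let $\K$ have off-diagonal entries $k_{ij}/n$ and zero diagonal. Then $U_\eta=\sum_{i<j}a_{ij}\widehat K_{ij}$, and $\E\|\K-\widehat{\K}\|_F^2=2/n$ by Lemma~\ref{lp}(2). Lemma~\ref{le} gives $\|\K\|_F^2\to1$ and $\|\K\|_{\op}\to0$ in probability. Since $\E\|\K\|_F^2\to1$, the variables $\|\K\|_F^2$ are uniformly integrable. Therefore $\E\|\K\|_{\op}^2\to0$, and
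\[
(1-1/n)\,\E\{k_{12}^2\one(|k_{12}|>\epsilon n)\}\le\E(\|\K\|_F^2;\|\K\|_{\op}>\epsilon)\to0.
\]
Take the split $\tau=\lfloor n/2\rfloor$ and let $\K_{IJ}$ be the off-diagonal block. Then
\[
\E(\K_{IJ}\K_{IJ}^\top\mid\eta_i,i\in I)=|J|n^{-2}\bm P,\qquad\bm P=(\langle\eta_i,\bm\Psi\eta_{i'}\rangle)_{i,i'\in I}.
\]
Jensen's inequality gives $\E\|\bm P\|_{\op}=o(n)$. The matrix $\bm P$ has the same norm as $\sum_{i\in I}\bm\Psi^{1/2}\eta_i\eta_i^\top\bm\Psi^{1/2}$, whose mean is $|I|\bm\Psi^2$. Hence $\|\bm\Psi\|_{\op}\to0$.

The diagonal entries $g_i=\langle\eta_i,\bm\Psi\eta_i\rangle$ of $\bm P$ are i.i.d.\ copies of $g_{12}$, and $\E\max_{i\in I}g_i=o(n)$. Restricting to the event that exactly one of them exceeds $\epsilon n$ gives
\[
|I|\,\E\{g_1\one(g_1>\epsilon n)\}\,\Pr\Big(\max_{i\in I}g_i\le\epsilon n\Big)\le\E\max_{i\in I}g_i=o(n).
\]
The probability tends to one by Markov's inequality, so the second half of (L) follows. \done

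\end{document}
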